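\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*),topsep=2pt,noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Polya}{P\'{o}lya }
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Conditionally identically distributed measure-valued P\'{o}lya sequences and their priors}
\author{Claude}
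\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure-valued \Polya sequence (MVPS) records the colors drawn from an urn that is reinforced through an arbitrary finite kernel. Chorbadzhiyska, Sariev and Savov showed that the prior of an exchangeable MVPS is a Dirichlet process mixture. Under the weaker assumption of conditional identity in distribution (c.i.d.), they settled the balanced case and the case of finitely many colors with strictly positive reinforcement. We characterize all c.i.d.\ MVPSs on a standard Borel space, with no assumption of balance, positivity or integrability. An MVPS is c.i.d.\ exactly when its base measure is a mixture of blocks, each of which reinforces only itself and gives the same law to the added mass. We also identify the prior. If the added mass has finite mean, the blocks are mixed by a normalized random measure with independent increments, whose Laplace exponent is explicit. If the mean is infinite, a single block takes over. Finally, we study when the mixing measure is a Dirichlet process, and we show that every stationary MVPS is exchangeable.
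\end{abstract}

\section{Introduction}

Blackwell and MacQueen \cite{BM} obtained the \textit{Dirichlet process} (DP) from an urn. Their \textit{\Polya sequence} (PS) starts from a finite measure $\theta\nu$ on a space of colors $\X$, where $\theta>0$ and $\nu$ is a probability measure. At each step a color is drawn from the normalized contents, and a unit mass is added at that color. The draws are exchangeable, and their predictive distributions converge to a random probability measure with law $\mathrm{DP}(\theta,\nu)$.

In the urns of \cite{BT,MM}, a draw of color $x$ adds an arbitrary finite measure $R_x$. The observed colors then form a \textit{measure-valued \Polya sequence}, MVPS$(\theta,\nu,R)$, defined by $X_1\sim\nu$ and
\begin{equation}\label{eq:mvps}
\Prob(X_{n+1}\in\cdot\mid X_1,\ldots,X_n)=\frac{\theta\nu(\cdot)+\sum_{i=1}^nR_{X_i}(\cdot)}{\theta+\sum_{i=1}^nR_{X_i}(\X)}.
\end{equation}
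The exchangeable members of this class are well understood. Berti et al.\ \cite{BDLPR} proved that \eqref{eq:mvps} is exchangeable when $R$ is a regular conditional distribution (r.c.d.) for $\nu$. Sariev and Savov \cite{SS} proved the converse, up to scaling, for strictly positive reinforcement. Chorbadzhiyska, Sariev and Savov \cite{CSS} then showed that these sequences are DP mixtures over a latent parameter, and they extended the representation to kernels that vanish on some colors.

An exchangeable MVPS that is not i.i.d.\ adds the same mass whenever it adds anything. To let the mass vary with the color, one can ask only that the predictive distributions form a martingale, that is, that the sequence be \textit{conditionally identically distributed} (c.i.d.) \cite{K88,BPR}. It is shown in \cite{CSS} that this yields nothing new when the mass is constant. The same paper characterizes c.i.d.\ MVPSs when $\X$ is finite and the reinforcement is strictly positive. Its authors expect an analogous result on general spaces and leave it open, pointing to the condition on the law of $R_x(\X)$ as the unclear part. The prior of a non-exchangeable c.i.d.\ MVPS is not identified there.

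We prove the expected characterization and extend the hierarchical representation of \cite{CSS} from exchangeable to arbitrary c.i.d.\ MVPSs. The latent PS is replaced by a PS with i.i.d.\ random weights, and the DP by a normalized random measure with independent increments (NRMI) or a random point mass. The argument for finite $\X$ in \cite{CSS} determines the support of the prior through a concentration inequality, which uses upper and lower bounds on $R_x(\X)$. We work instead with the martingale identity at finite times. It is analytic in the number of times a color has been drawn, so it extends to fractional numbers of draws. There it becomes a linear eigenvalue problem.

Section \ref{sec:kernel} introduces block decompositions of a kernel. Section \ref{sec:model} collects the definitions and earlier results that we need. The main results are in Section \ref{sec:results}, and all proofs are in Section \ref{sec:proofs}.

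\subsection{Contributions}

\begin{itemize}
\item Theorem \ref{thm:main} characterizes c.i.d.\ MVPSs on any standard Borel space and gives their hierarchical form. The added mass may vanish on some colors, be unbounded, or have infinite mean. Corollary \ref{cor:positive}, the strictly positive case, answers the question in \cite[Section 4.3]{CSS}. The new part is necessity. That independent weights produce a c.i.d.\ sequence goes back to \cite{BCL}.

\item Theorem \ref{thm:prior} identifies the prior and the posterior of every c.i.d.\ MVPS, with a closed formula for the variance. The DP mixtures of \cite[Theorems 4.2 and 4.14]{CSS} correspond to a mass with one positive value. Once Theorem \ref{thm:main} is available, the limit law is found by known branching-process methods \cite{AK,Grey,ZHCC,DL}; see Remark \ref{rem:credit}.

\item Theorem \ref{thm:dp} shows that the mixing measure is a DP only if the mass has one positive value. One configuration is left undecided: two blocks of equal weight, with a mass that has an infinite moment.

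\item Proposition \ref{prop:stat} shows that stationary MVPSs are exchangeable, so the representation theorems of \cite{CSS} hold under stationarity alone.
\end{itemize}

\section{Block decompositions of kernels}\label{sec:kernel}

Throughout, $(\X,\mathcal{X})$ is a standard Borel space and $\mathcal{A}$ is a countable algebra generating $\mathcal{X}$. We fix a probability measure $\nu$ and a kernel $R$ on $\X$ such that each $R_x$ is a finite non-negative measure. We write $\mu(g)=\int g\,d\mu$ and put
\[f(x):=R_x(\X),\qquad Z:=\{f=0\},\qquad q:=\nu(Z^c),\qquad\rho:=\nu\circ f^{-1},\qquad m:=\nu(f).\]
If $q=0$, the sequence \eqref{eq:mvps} is i.i.d. We therefore assume $q>0$, so that $m\in(0,\infty]$, and we set $\nu^*:=\nu(\cdot\mid Z^c)$.

Let $\Pi$ be the set of probability measures on $\X$, with the $\sigma$-algebra $\mathcal{P}$ generated by the evaluation maps. It is again a standard Borel space. Define $\pi:\X\to\Pi$ by $\pi_x:=R_x/f(x)$ on $Z^c$ and, arbitrarily, $\pi_x:=\nu$ on $Z$. Then $R_x=f(x)\pi_x$ for all $x$. The use of $\Pi$ as a parameter space follows \cite[Theorem 8]{BDLPR}.

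A \textit{block decomposition} of $(\nu,R)$ is a probability measure $\alpha$ on $\Pi$ such that
\begin{gather}
\nu=\int_\Pi p\,\alpha(dp),\tag{D1}\label{D1}\\
p\bigl(\{x:R_x=f(x)\,p\}\bigr)=1\qquad\mbox{for $\alpha$-a.e.\ }p,\tag{D2}\label{D2}\\
p\circ f^{-1}=\rho\qquad\mbox{for $\alpha$-a.e.\ }p.\tag{D3}\label{D3}
\end{gather}
We call the measures $p$ in \eqref{D2} and \eqref{D3} \textit{blocks}. A color drawn from a block adds a multiple of that block, and the law of the multiplier is the same for all blocks. Distinct blocks are mutually singular on $Z^c$, but they may overlap on $Z$.

The three conditions give $\nu(Z^c\cap\{\pi\in B\})=q\,\alpha(B)$ for $B\in\mathcal{P}$. Hence there is at most one block decomposition, namely
\begin{equation}\label{eq:alpha}
\alpha=\nu^*\circ\pi^{-1}.
\end{equation}

Block decompositions can be recognized from an averaging property. For $s>0$ and a finite measure $\mu$ on $\X$, define
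\begin{equation}\label{eq:H}
\mu H^s(\cdot):=\int_\X\frac{R_y(\cdot)}{s+f(y)}\,\mu(dy),\qquad c(s):=\int\frac{w}{s+w}\,\rho(dw)>0.
\end{equation}

\begin{proposition}\label{prop:eigen}
The pair $(\nu,R)$ has a block decomposition if and only if there exist $s_0>0$ and a measurable set $C\subseteq Z^c$ with $\nu^*(C)=1$ such that
\begin{equation}\label{eq:eigen}
\mu H^s=c(s)\,\mu\qquad\mbox{for all }s>s_0\mbox{ and all }\mu\in\{\nu\}\cup\{\pi_x:x\in C\}.
\end{equation}
\end{proposition}

For $f\equiv1$, condition \eqref{eq:eigen} says that $R$ is stationary and self-averaging in the sense of \cite[Section 2.2]{CSS}. The next result translates block decompositions into the language of that paper.

\begin{proposition}\label{prop:rcd}
Let $\nu(Z)=0$. Then $(\nu,R)$ has a block decomposition if and only if there is a sub-$\sigma$-algebra $\mathcal{G}\subseteq\mathcal{X}$ such that
\begin{equation}\label{eq:rcd}
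R_x=f(x)\,\nu(\cdot\mid\mathcal{G})(x)\quad\mbox{for $\nu$-a.e.\ }x,\qquad\mbox{and $f$ is independent of $\mathcal{G}$ under $\nu$}.
\end{equation}
In that case one may take the countably generated $\sigma$-algebra $\mathcal{G}=\sigma(\pi)$.
\end{proposition}

\section{The model}\label{sec:model}

\subsection{Preliminaries}

The underlying probability space is assumed to carry any additional randomization we need. Let $\mathcal{F}_n:=\sigma(X_1,\ldots,X_n)$, with $\mathcal{F}_0$ trivial, and let $P_n:=\Prob(X_{n+1}\in\cdot\mid\mathcal{F}_n)$. The sequence $(X_n)_{n\geq1}$ is c.i.d.\ if, for every $n\geq0$, the variables $X_{n+1},X_{n+2},\ldots$ have the same conditional law given $\mathcal{F}_n$. Equivalently, $(P_n(A))_{n\geq0}$ is a martingale for every $A\in\mathcal{X}$ \cite{BPR}. The almost sure limit $\tilde{P}$ of $P_n$ is the \textit{directing random measure}, and we call its law the \textit{prior}. A sequence is exchangeable if and only if it is stationary and c.i.d.\ \cite[Proposition 2.1]{K88}.

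Let $\alpha$ be a probability measure on $\Pi$. A \textit{randomly reinforced \Polya sequence}, RRPS$(\theta,\alpha,\rho)$, is a sequence $(\tilde{p}_n,W_n)_{n\geq1}$ in $\Pi\times[0,\infty)$, adapted to a filtration $(\mathcal{H}_n)_{n\geq0}$, such that
\begin{equation}\label{eq:rrps}
(\tilde{p}_{n+1},W_{n+1})\mid\mathcal{H}_n\sim Q_n\times\rho,\qquad Q_n:=\frac{\theta\alpha+\sum_{i=1}^nW_i\delta_{\tilde{p}_i}}{s_n},\qquad s_n:=\theta+\sum_{i=1}^nW_i.
\end{equation}
In particular, the weights $W_n$ are i.i.d.\ with law $\rho$. See \cite{BCL,FPS,SFP} for this model and its extensions.

Let $\Phi$ be the Laplace exponent of a subordinator without drift or killing, with $\Phi(\infty)=\infty$. Let $\beta$ be a finite non-zero measure on $\Pi$. There is a random measure $\tilde\xi$ on $\Pi$, with independent values on disjoint sets, such that $\E[e^{-\lambda\tilde\xi(B)}]=e^{-\beta(B)\Phi(\lambda)}$. We write $\mathrm{NRMI}(\beta,\Phi)$ for the law of $\tilde\xi/\tilde\xi(\Pi)$; see \cite{RLP}. For any $w,k>0$,
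\begin{equation}\label{eq:gamma}
\Phi(\lambda)=w^{-1}\log(1+k\lambda)\qquad\Longrightarrow\qquad\mathrm{NRMI}(\theta\alpha,\Phi)=\mathrm{DP}(\theta/w,\alpha).
\end{equation}

\subsection{Exchangeable and c.i.d.\ MVPSs}

The following statement summarizes the results that we extend. It is not used in the proofs.

\begin{theorem}[Theorem 4.2, Proposition 4.15 and Theorem 4.17 in \cite{CSS}]\label{thm:known}
Let $(X_n)_{n\geq1}$ be an MVPS$(\theta,\nu,R)$.
\begin{enumerate}
\item If $f\equiv1$ and the sequence is exchangeable, there is a parameter $\pi$ such that the $X_n$ are conditionally i.i.d.\ from $\int\nu(\cdot\mid\pi=p)\,\tilde{Q}(dp)$, where $\tilde{Q}\sim\mathrm{DP}(\theta,\nu\circ\pi^{-1})$.
\item If $f$ is a positive constant, the sequence is c.i.d.\ if and only if it is exchangeable.
\item If $\X$ is finite, $\nu$ has full support and $f>0$, the sequence is c.i.d.\ if and only if \eqref{eq:rcd} holds with $\mathcal{G}$ generated by a partition of $\X$.
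\end{enumerate}
\end{theorem}

When $0<\nu(Z)<1$, Theorems 4.10 and 4.14 in \cite{CSS} show that an exchangeable MVPS is again a DP mixture, whose components all coincide with $\nu$ on $Z$.

\section{Results}\label{sec:results}

\subsection{Hierarchical representation}\label{sec:hier}

\begin{theorem}\label{thm:main}
For an MVPS$(\theta,\nu,R)$ $(X_n)_{n\geq1}$, the following are equivalent.
\begin{enumerate}
\item The sequence is c.i.d.
\item The pair $(\nu,R)$ has a block decomposition.
\item There exist a probability measure $\alpha$ on $\Pi$ and $\Pi$-valued random variables $\tilde{p}_1,\tilde{p}_2,\ldots$ such that, with $W_n:=f(X_n)$ and $\mathcal{H}_n:=\sigma(\tilde{p}_i,X_i:i\leq n)$,
\begin{equation}\label{eq:hier}
\begin{gathered}
X_{n+1}\mid\mathcal{H}_n,\tilde{p}_{n+1}\sim\tilde{p}_{n+1},\qquad R_{X_{n+1}}=W_{n+1}\,\tilde{p}_{n+1}\quad\mbox{a.s.},\qquad n\geq0,\\
(\tilde{p}_n,W_n)_{n\geq1}\mbox{ is an RRPS}(\theta,\alpha,\rho)\mbox{ with respect to }(\mathcal{H}_n)_{n\geq0}.
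\end{gathered}
\end{equation}
\end{enumerate}
The measure $\alpha$ in (iii) is the block decomposition \eqref{eq:alpha}.
\end{theorem}

In particular, the c.i.d.\ property does not depend on $\theta$. Combining the theorem with Proposition \ref{prop:rcd} gives the extension of Theorem \ref{thm:known}(iii) that was expected in \cite{CSS}.

\begin{corollary}\label{cor:positive}
An MVPS$(\theta,\nu,R)$ with $\nu(Z)=0$ is c.i.d.\ if and only if $R_x/R_x(\X)$ is an r.c.d.\ for $\nu$ given a sub-$\sigma$-algebra that is independent of $x\mapsto R_x(\X)$ under $\nu$.
\end{corollary}

If $f\equiv1$, then $(\tilde{p}_n)_{n\geq1}$ is a PS, and \eqref{eq:hier} gives parts (i) and (ii) of Theorem \ref{thm:known}. A null component, on the other hand, produces new sequences even when $f$ is constant on $Z^c$.

\begin{example}[Null component]\label{ex:null}
Let $\nu$ be uniform on $\X=\{1,2\}\times\{0,1\}$. Let $p_j$ be uniform on $\{j\}\times\{0,1\}$, and set $R_{(j,e)}:=e\,p_j$. Then $\alpha=\frac12(\delta_{p_1}+\delta_{p_2})$ is a block decomposition, so the MVPS is c.i.d. It is not exchangeable, because
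\[\Prob\bigl(X_1=(1,1),X_2=(1,0)\bigr)=\frac{\theta+2}{16(\theta+1)}>\frac1{16}=\Prob\bigl(X_1=(1,0),X_2=(1,1)\bigr).\]
\end{example}

\subsection{The prior distribution}\label{sec:prior}

When $m<\infty$, define for $u>0$
\begin{equation}\label{eq:Phi}
\psi(u):=\int(1-e^{-uw})\,\rho(dw),\qquad G(u):=\exp\Bigl(m\int_1^u\frac{dv}{\psi(v)}\Bigr),\qquad\Phi:=G^{-1}.
\end{equation}
Since $0<\psi(u)\leq\min\{1,mu\}$, the map $G$ is a smooth increasing bijection of $(0,\infty)$. Hence so is $\Phi$, and
\begin{equation}\label{eq:ode}
m\lambda\Phi'(\lambda)=\psi(\Phi(\lambda)).
\end{equation}

\begin{theorem}\label{thm:prior}
Let $(X_n)_{n\geq1}$ be a c.i.d.\ MVPS$(\theta,\nu,R)$ with block decomposition $\alpha$. There is an a.s.\ discrete random probability measure $\tilde{Q}$ on $\Pi$ such that $P_n$ converges a.s.\ in total variation to
\[\tilde{P}=\int_\Pi p\,\tilde{Q}(dp).\]
\begin{enumerate}
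\item If $m<\infty$, then $\Phi$ is the Laplace exponent of a subordinator without drift or killing, and
\begin{equation}\label{eq:nrmi}
\tilde{Q}\sim\mathrm{NRMI}(\theta\alpha,\Phi),\qquad\tilde{Q}\mid X_1,\ldots,X_n\sim\mathrm{NRMI}\Bigl(\theta\alpha+\sum_{i=1}^nf(X_i)\delta_{\pi_{X_i}},\Phi\Bigr).
\end{equation}
Moreover, for every bounded measurable $g:\Pi\to\mathbb{R}$,
\begin{equation}\label{eq:var}
\mathrm{Var}\bigl(\tilde{Q}(g)\bigr)=\bigl(\alpha(g^2)-\alpha(g)^2\bigr)\cdot\frac1m\int\frac{w^2}{\theta+w}\,\rho(dw).
\end{equation}
\item If $m=\infty$, then $\tilde{Q}=\delta_U$ and $\tilde{P}=U$ a.s., where $U$ is a random block with law $\alpha$.
\end{enumerate}
\end{theorem}

Taking $g(p)=p(A)$ in \eqref{eq:var} gives the variance of $\tilde{P}(A)$. By \eqref{eq:nrmi}, the family of NRMIs with exponent $\Phi$ is closed under the updating \eqref{eq:mvps}. This does not conflict with the characterization of the DP by conjugacy in \cite{JLP}, which concerns observations that are i.i.d.\ given the random measure.

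\begin{remark}[Earlier work on random weights]\label{rem:credit}
Total variation convergence of randomly reinforced \Polya sequences is studied in \cite{FPS,SFP}. For two colors and bounded weights, the limit law is characterized by a functional equation in \cite{AMS}. For finitely many colors and under an $L\log L$ condition, it is expressed in \cite{ZHCC} through independent branching limits, by means of the embedding of \cite{AK}. The normalization that avoids the $L\log L$ condition is due to Grey \cite{Grey}. The alternative between a normalized subordinator and a single dominant ancestor is established for continuous-state branching processes in \cite{DL}. We give direct proofs of the facts we need. For part (ii) and for \eqref{eq:var} we use an elementary martingale, Lemma \ref{lem:rrps}(iii), in place of the branching theory.
\end{remark}

\begin{remark}[Random histograms]
Let $m<\infty$, and let $J_1,J_2,\ldots$ be i.i.d.\ with Laplace transform $\int e^{-w\Phi(\lambda)}\rho(dw)=1-\psi(\Phi(\lambda))$. Let $U_1,U_2,\ldots$ be i.i.d.\ with law $\alpha$, and let $\tau_1<\tau_2<\cdots$ be a Poisson process of rate $\theta$, the three sequences being independent. By \eqref{eq:ode}, $\int_0^\infty\psi(\Phi(\lambda e^{-mt}))\,dt=\Phi(\lambda)$. Campbell's formula then gives
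\[\tilde{P}\overset{d}{=}\frac{\sum_{j\geq1}e^{-m\tau_j}J_j\,U_j}{\sum_{j\geq1}e^{-m\tau_j}J_j}.\]
Thus the random histogram interpretation of \cite[Remark 4.3]{CSS} persists, with these weights in place of the stick-breaking ones.
\end{remark}

\begin{example}[Reinforcement along rays]\label{ex:rays}
Let $\nu$ be the standard Gaussian law on $\X=\mathbb{R}^2\setminus\{0\}$, and let $\mathcal{G}$ be generated by $x/\|x\|$. Take $R_x=f(x)\,\nu(\cdot\mid\mathcal{G})(x)$, where $f$ is a positive function of $\|x\|$. By Corollary \ref{cor:positive}, the MVPS is c.i.d., and its blocks are Rayleigh laws on the rays from the origin.

For $f(x)=\|x\|^2/2$, the law $\rho$ is standard exponential. Then $\psi(u)=u/(1+u)$ and $G(u)=ue^{u-1}$, so $\Phi(\lambda)$ is Lambert's function evaluated at $e\lambda$. For $f(x)=\|x\|^{-2}$ we have $m=\infty$, and $\tilde{P}$ lives on one uniformly chosen ray.
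\end{example}

\subsection{Dirichlet priors and exchangeability}\label{sec:dp}

If $\alpha$ is a point mass, then $R_x=f(x)\nu$ for $\nu$-a.e.\ $x$, and the sequence is i.i.d. We exclude this case.

\begin{theorem}\label{thm:dp}
In the setting of Theorem \ref{thm:prior}, suppose that $\alpha$ is not a point mass.
\begin{enumerate}
\item If $f=w$ $\nu$-a.e.\ on $Z^c$ for a constant $w$, then $\tilde{Q}\sim\mathrm{DP}(\theta/w,\alpha)$.
\item Suppose that $\alpha$ is not uniform on two points, or that $\nu(f^r)<\infty$ for all $r>0$. If $\tilde{Q}$ is a DP, then $f$ is $\nu$-a.e.\ constant on $Z^c$.
\end{enumerate}
\end{theorem}

We do not know whether the extra hypothesis in (ii) can be dropped. Under that hypothesis, and for strictly positive reinforcement, $\tilde{Q}$ is a DP only when the sequence is exchangeable. Example \ref{ex:null} shows that this fails when $\nu(Z)>0$.

Theorem \ref{thm:main} describes the effect of keeping only the c.i.d.\ half of exchangeability. Keeping only the other half does not enlarge the class.

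\begin{proposition}\label{prop:stat}
Every stationary MVPS is exchangeable.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section \ref{sec:kernel}}

\begin{proof}[Proof of Proposition \ref{prop:eigen}]
If $p$ is a block, then $pH^s=p\bigl(f/(s+f)\bigr)\,p=c(s)p$ for all $s>0$. Thus a block decomposition yields \eqref{eq:eigen}, by \eqref{D1} and \eqref{eq:alpha}.

Conversely, assume \eqref{eq:eigen} and define $\alpha$ by \eqref{eq:alpha}. For a finite measure $\sigma$ on $(0,\infty)$,
\[\int\frac{w}{s+w}\,\sigma(dw)=\int_0^\infty e^{-st}\Bigl(\int we^{-tw}\sigma(dw)\Bigr)dt.\]
Applying the uniqueness theorem for Laplace transforms twice shows that the values for $s>s_0$ determine $\sigma$. For $\mu$ as in \eqref{eq:eigen} and $A\in\mathcal{X}$, we have
\[\int_{Z^c}\frac{f(y)}{s+f(y)}\,\pi_y(A)\,\mu(dy)=\mu(A)\int\frac{w}{s+w}\,\rho(dw),\qquad s>s_0.\]
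Consequently,
\begin{equation}\label{eq:inv}
\int_{\{f\in I\}}\pi_y(A)\,\mu(dy)=\rho(I)\,\mu(A)\qquad\mbox{for all Borel }I\subseteq(0,\infty).
\end{equation}
With $A=\X$, this shows that the probability measures $\mu\circ f^{-1}$ and $\rho$ agree on $(0,\infty)$, and hence everywhere. This proves \eqref{D3}, and in particular $\pi_x(Z^c)=q$ for $x\in C$. With $I=(0,\infty)$ and $\mu=\nu$, it gives $\int\pi_y\,\nu^*(dy)=\nu$, which is \eqref{D1}.

For \eqref{D2} we adapt a computation from the proof of \cite[Theorem 2.1]{CSS}. Put $L_x:=\pi_x(\cdot\mid Z^c)$ for $x\in C$. Fix $A\in\mathcal{A}$ and let $g(y):=\pi_y(A)$. By \eqref{D1}, $\int L_x\,\nu^*(dx)=\nu^*$. By \eqref{eq:inv} with $I=(0,\infty)$ and $\mu=\pi_x$, we have $L_x(g)=g(x)$. Therefore
\[\int_C\int\bigl(g(y)-g(x)\bigr)^2L_x(dy)\,\nu^*(dx)=\nu^*(g^2)-2\nu^*(g^2)+\nu^*(g^2)=0.\]
Since $\mathcal{A}$ is countable, it follows that, for $\nu^*$-a.e.\ $x$, we have $\pi_y=\pi_x$ for $L_x$-a.e.\ $y$. The equality $R_y=f(y)\pi_x$ is trivial for $y\in Z$. It therefore holds for $\pi_x$-a.e.\ $y$, which is \eqref{D2}.
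\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rcd}]
Let $\alpha$ be a block decomposition. Since $q=1$, we have $p(\pi=p)=1$ for $\alpha$-a.e.\ $p$. Hence, for $A\in\mathcal{X}$ and $B\in\mathcal{P}$,
\[\nu(A\cap\{\pi\in B\})=\int_Bp(A)\,\alpha(dp)=\int_{\{\pi\in B\}}\pi_x(A)\,\nu(dx).\]
So $\pi$ is an r.c.d.\ for $\nu$ given $\sigma(\pi)$. For $A=\{f\in I\}$, the middle term equals $\rho(I)\alpha(B)$ by \eqref{D3}, which is the required independence.

Conversely, assume \eqref{eq:rcd}, and put $K:=\nu(\cdot\mid\mathcal{G})$ and $\alpha:=\nu\circ K^{-1}$. Then \eqref{D1} is immediate, and \eqref{D3} follows from independence. Since $K$ is $\mathcal{G}$-measurable, for $\nu$-a.e.\ $x$ we have $K_x(K\in B)=\mathbf{1}_B(K_x)$ for all $B$ in a countable algebra generating $\mathcal{P}$. For such $x$, $K_y=K_x$ for $K_x$-a.e.\ $y$. By \eqref{D1}, the $\nu$-null set $\{y:R_y\neq f(y)K_y\}$ is also $K_x$-null for $\nu$-a.e.\ $x$. This proves \eqref{D2}.
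\end{proof}

\subsection{Proofs of the results in Section \ref{sec:hier}}

We use the Blaschke condition in the following form: a bounded holomorphic function on $\{\operatorname{Re}z>0\}$ that vanishes at $a,2a,3a,\ldots$, for some $a>0$, vanishes identically. This is \cite[Theorem 15.23]{Rudin}, transported to the half-plane.

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)$\Rightarrow$(ii)]
We verify \eqref{eq:eigen} with $s_0=\theta$.

\medskip
\noindent\textit{Step 1 (the martingale identity).} For a finite non-zero measure $\mu$ and $A\in\mathcal{X}$, define
\begin{equation}\label{eq:Delta}
\Delta_A(\mu):=s\cdot\mu H^s(A)-\mu(A)\cdot\mu H^s(\X),\qquad\mbox{where }s=\mu(\X).
\end{equation}
Then $\Delta_A(\mu)=0$ for all $A\in\mathcal{A}$ if and only if $\mu H^s$ is a multiple of $\mu$. Let $\mu_n:=\theta\nu+\sum_{i=1}^nR_{X_i}$ and $s_n:=\mu_n(\X)$. From \eqref{eq:mvps},
\[\E[P_{n+1}(A)\mid\mathcal{F}_n]-P_n(A)=\int\Bigl(\frac{\mu_n(A)+R_y(A)}{s_n+f(y)}-\frac{\mu_n(A)}{s_n}\Bigr)\frac{\mu_n(dy)}{s_n}=\frac{\Delta_A(\mu_n)}{s_n^2}.\]
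Hence $\Delta_A(\mu_n)=0$ a.s. For $n=0$, this says that $\nu H^\theta=c(\theta)\nu$, that is,
\begin{equation}\label{eq:zero}
\nu=\int\pi_x\,\kappa(dx),\qquad\mbox{where }\kappa(dx):=\frac{f(x)}{c(\theta)(\theta+f(x))}\,\nu(dx).
\end{equation}
Note that $\kappa$ is a probability measure and $\kappa\ll\nu^*$. Next, $P_k\geq(\theta/s_k)\nu$ for every $k$, so $\nu^{\otimes n}$ is absolutely continuous with respect to the law of $(X_1,\ldots,X_n)$. Therefore, for $n\geq1$ and $A\in\mathcal{A}$,
\begin{equation}\label{eq:ae}
\Delta_A\Bigl(\theta\nu+\sum_{i=1}^nR_{x_i}\Bigr)=0
\end{equation}
for $\nu^{\otimes n}$-a.e.\ $(x_1,\ldots,x_n)$.

\medskip
\noindent\textit{Step 2 (repeated colors).} We need \eqref{eq:ae} when some of the $x_i$ coincide, and such tuples may form a $\nu^{\otimes n}$-null set. Give $C(0,\infty)$ the topology of locally uniform convergence, and let $E:=([0,\infty)\times C(0,\infty))^{\mathcal{A}}$. This is a Polish space whose Borel $\sigma$-algebra is generated by evaluations. Hence the map
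\[T:\X\to E,\qquad T(x):=\bigl(R_x(A),\ s\mapsto R_xH^s(A)\bigr)_{A\in\mathcal{A}},\]
is measurable. For $\mu=\theta\nu+\sum_{i=1}^nR_{x_i}$, we have
\[s=\theta+\sum_{i=1}^nR_{x_i}(\X),\qquad\mu H^s(A)=\theta\,\nu H^s(A)+\sum_{i=1}^nR_{x_i}H^s(A).\]
Evaluation $(g,s)\mapsto g(s)$ is jointly continuous on $C(0,\infty)\times(0,\infty)$. So the left side of \eqref{eq:ae} is a continuous function on $E^n$, evaluated at $(T(x_1),\ldots,T(x_n))$.

Let $S$ be the support of $\nu\circ T^{-1}$. The continuous function just described vanishes $(\nu\circ T^{-1})^{\otimes n}$-a.e., and hence on all of $S^n$. Put $C:=T^{-1}(S)\cap Z^c$. Then $\nu^*(C)=1$, and \eqref{eq:ae} holds for all $n\geq1$, all $A\in\mathcal{A}$ and \textit{all} $x_1,\ldots,x_n\in C$.

\medskip
\noindent\textit{Step 3 (fractional numbers of draws).} Fix $x,x'\in C$ and $A\in\mathcal{A}$. For complex $t,u$ with non-negative real parts, define
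\[F(t,u):=\Delta_A(\theta\nu+t\pi_x+u\pi_{x'})\]
by the formulas \eqref{eq:H} and \eqref{eq:Delta}, with $s=\theta+t+u$. When $\operatorname{Re}s>0$, we have $|R_y(A)/(s+f(y))|\leq1$ for all $y$, and likewise with $\X$ in place of $A$. Thus $F$ is continuous, it is holomorphic in each variable on the open half-plane, and
\[|F(t,u)|\leq2(\theta+|t|+|u|)^2.\]
By Step 2, $F(kf(x),lf(x'))=0$ for all integers $k,l\geq1$. For fixed $l$, the function $t\mapsto F(t,lf(x'))/(1+t)^2$ is bounded, so it vanishes identically by the Blaschke condition. For fixed $t>0$, the same argument now applies to $u\mapsto F(t,u)/(1+u)^2$. By continuity, $F=0$ on $[0,\infty)^2$.

\medskip
\noindent\textit{Step 4 (a common eigenvalue).} Fix $s>\theta$, and put $\mu^x:=\theta\nu+(s-\theta)\pi_x$ for $x\in C$. We use a midpoint argument, as is done on the support of the prior in the proof of \cite[Theorem 4.17]{CSS}. The measures $\mu^x$, $\mu^{x'}$ and $\frac12(\mu^x+\mu^{x'})$ all have mass $s$. By Step 3, each is an eigenvector of the same linear map $\mu\mapsto\mu H^s$. If their eigenvalues are $\lambda_x$, $\lambda_{x'}$ and $\bar\lambda$, then
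\[(\lambda_x-\bar\lambda)\mu^x+(\lambda_{x'}-\bar\lambda)\mu^{x'}=0.\]
Two non-zero measures of equal mass are either equal or linearly independent. In both cases $\lambda_x=\lambda_{x'}$. Hence there is a number $\lambda(s)$ such that
\begin{equation}\label{eq:common}
\mu^xH^s=\lambda(s)\,\mu^x\qquad\mbox{for all }x\in C.
\end{equation}
By \eqref{eq:zero}, $\int\mu^x\,\kappa(dx)=s\nu$. Integrating \eqref{eq:common} against $\kappa$ therefore gives $\nu H^s=\lambda(s)\nu$, and comparing total masses gives $\lambda(s)=c(s)$. Subtracting $\theta\,\nu H^s=\theta c(s)\nu$ from \eqref{eq:common}, we get $\pi_xH^s=c(s)\pi_x$ for all $x\in C$. This is \eqref{eq:eigen}, and Proposition \ref{prop:eigen} yields (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (ii)$\Rightarrow$(iii)$\Rightarrow$(i)]
Let $\alpha$ be a block decomposition. Construct $(\tilde{p}_n,X'_n)_{n\geq1}$ recursively as follows. Given the past, draw $\tilde{p}_{n+1}$ from the measure $Q_n$ in \eqref{eq:rrps}, then draw $X'_{n+1}$ from $\tilde{p}_{n+1}$, and put $W_{n+1}:=f(X'_{n+1})$.

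By induction, every $\tilde{p}_n$ is a.s.\ a block. By \eqref{D3}, $W_{n+1}$ has conditional law $\rho$ given the past and $\tilde{p}_{n+1}$. By \eqref{D2}, $R_{X'_n}=W_n\tilde{p}_n$ a.s. So \eqref{eq:hier} holds for $(X'_n)_{n\geq1}$. By \eqref{D1}, the conditional law of $X'_{n+1}$ given the past is
\begin{equation}\label{eq:PQ}
\int p\,Q_n(dp)=\frac{\theta\nu+\sum_{i=1}^nR_{X'_i}}{\theta+\sum_{i=1}^nf(X'_i)}.
\end{equation}
This depends only on $X'_1,\ldots,X'_n$, so $(X'_n)_{n\geq1}$ has the law of $(X_n)_{n\geq1}$. The transfer theorem \cite[Theorem 8.17]{K21} now gives (iii).

Assume (iii). With $\gamma_n:=W_n/s_n$, we have
\begin{equation}\label{eq:update}
Q_{n+1}=Q_n+\gamma_{n+1}\bigl(\delta_{\tilde{p}_{n+1}}-Q_n\bigr).
\end{equation}
Given $\mathcal{H}_n$ and $W_{n+1}$, the factor $\gamma_{n+1}$ is known and $\tilde{p}_{n+1}$ has law $Q_n$. Hence $(Q_n(g))_{n\geq0}$ is a martingale for every bounded measurable $g$. Taking $g(p)=p(A)$, we find for $k\geq n$ that
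\[\Prob(X_{k+1}\in A\mid\mathcal{H}_n)=\E[Q_k(g)\mid\mathcal{H}_n]=Q_n(g).\]
The right side does not depend on $k$, and conditioning on $\mathcal{F}_n$ gives (i). Finally, the case $n=0$ of \eqref{eq:hier} implies \eqref{D1}--\eqref{D3} for $\alpha$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:prior}}

Let $h(s):=s\,c(s)=\int\frac{sw}{s+w}\,\rho(dw)$. By monotone convergence, $h(s)\uparrow m$ as $s\to\infty$.

\begin{lemma}\label{lem:rrps}
Consider an RRPS$(\theta,\alpha,\rho)$, and let $g:\Pi\to\mathbb{R}$ be bounded and measurable.
\begin{enumerate}
\item $Q_n$ converges a.s.\ in total variation to a discrete random probability measure $\tilde{Q}$.
\item $\E[\tilde{Q}(g)]=\alpha(g)$.
\item With $V_n:=Q_n(g^2)-Q_n(g)^2$, the sequence $(V_nh(s_n))_{n\geq0}$ is a non-negative martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q>0$, we have $s_n\to\infty$ a.s. Let $B_k:=\{\tilde{p}_1,\ldots,\tilde{p}_k\}$ and $B_\infty:=\bigcup_kB_k$. By \eqref{eq:update}, both $(Q_n(\{\tilde{p}_k\}))_{n\geq k}$ and $(Q_n(B_k))_{n\geq k}$ are bounded martingales. We may therefore define
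\[\tilde{Q}:=\sum_{p\in B_\infty}\Bigl(\lim_nQ_n(\{p\})\Bigr)\delta_p.\]
Fatou's lemma gives $\tilde{Q}(\Pi)\leq1$. On the other hand,
\[\E[\tilde{Q}(B_k)]=\E[Q_k(B_k)]\geq1-\E[\theta/s_k]\longrightarrow1.\]
So $\tilde{Q}$ is a.s.\ a probability measure. By dominated convergence,
\[\sup_{B\in\mathcal{P}}|\tilde{Q}(B)-Q_n(B)|\leq\sum_{p\in B_\infty}\bigl(\tilde{Q}(\{p\})-Q_n(\{p\})\bigr)^+\longrightarrow0\qquad\mbox{a.s.}\]
This proves (i), and (ii) follows because $(Q_n(g))_{n\geq0}$ is a bounded martingale.

For (iii), \eqref{eq:update} gives $\E[V_{n+1}\mid\mathcal{H}_n,W_{n+1}]=(1-\gamma_{n+1}^2)V_n$. Let $W,W'$ be independent with law $\rho$. For $s>0$,
\begin{align*}
\E\Bigl[\Bigl(1-\frac{W^2}{(s+W)^2}\Bigr)h(s+W)\Bigr]&=s\,\E\Bigl[\frac{1}{s+W+W'}\Bigl(W'+\frac{WW'}{s+W}\Bigr)\Bigr]\\
&=s\,\E\Bigl[\frac{1}{s+W+W'}\Bigl(W+\frac{WW'}{s+W}\Bigr)\Bigr]=s\,\E\Bigl[\frac{W}{s+W}\Bigr]=h(s).
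\end{align*}
The second equality exchanges $W$ and $W'$ in the first summand. Taking $s=s_n$ proves (iii).
\end{proof}

For $a\geq0$, let $(\xi_t)_{t\geq0}$ be the following process started from $a$. In state $y$, it waits an exponential time of rate $y$. A clock then rings, and an independent amount with law $\rho$, possibly zero, is added. If $m<\infty$ and $a>0$, the strong law of large numbers gives $\sum_n(a+W_1+\cdots+W_n)^{-1}=\infty$ a.s., so the process does not explode. The next lemma is an instance of Grey's martingale argument \cite{Grey}.

\begin{lemma}\label{lem:branch}
Let $m<\infty$ and $a>0$. Then $\Phi(e^{-mt})\xi_t$ converges a.s.\ to a random variable $\eta\in(0,\infty)$ with $\E[e^{-\lambda\eta}]=e^{-a\Phi(\lambda)}$. Moreover, $\Phi$ is the Laplace exponent of a subordinator without drift or killing.
\end{lemma}

\begin{proof}
The generator of $\xi$ maps $y\mapsto e^{-vy}$ to $y\mapsto-y\psi(v)e^{-vy}$. By \eqref{eq:ode}, the function $v(t):=\Phi(\lambda e^{-mt})$ solves $v'=-\psi(v)$. Hence
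\[M_t^\lambda:=\exp\bigl(-\Phi(\lambda e^{-mt})\,\xi_t\bigr)\]
is a local martingale. It is bounded, so it is a martingale with mean $e^{-a\Phi(\lambda)}$. Taking $\lambda=1$ shows that $\Phi(e^{-mt})\xi_t$ converges a.s.\ to some $\eta\in[0,\infty]$.

As $\varepsilon\downarrow0$, we have $\Phi(\varepsilon)\to0$, and so
\[\frac{\varepsilon\Phi'(\varepsilon)}{\Phi(\varepsilon)}=\frac{\psi(\Phi(\varepsilon))}{m\Phi(\varepsilon)}\longrightarrow1.\]
Integrating this relation gives $\Phi(\lambda\varepsilon)/\Phi(\varepsilon)\to\lambda$. Therefore $M_t^\lambda\to e^{-\lambda\eta}$ a.s., and $\E[e^{-\lambda\eta}]=e^{-a\Phi(\lambda)}$. Since $\Phi(0+)=0$ and $\Phi(\infty)=\infty$, we have $0<\eta<\infty$ a.s.

Thus $e^{-a\Phi}$ is the Laplace transform of a probability measure on $(0,\infty)$ for every $a>0$. So $\Phi$ is the exponent of a subordinator without killing. Its drift is $\lim_{\lambda\to\infty}\Phi'(\lambda)$, which is zero by \eqref{eq:ode}.
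\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prior}]
Take the RRPS of Theorem \ref{thm:main}(iii) and its limit $\tilde{Q}$ from Lemma \ref{lem:rrps}. By \eqref{eq:PQ}, $P_n=\int p\,Q_n(dp)$. Hence $P_n\to\tilde{P}$ a.s.\ in total variation. Also, $V_n\to V_\infty:=\tilde{Q}(g^2)-\tilde{Q}(g)^2$ and $h(s_n)\to m$ a.s.

Suppose that $m=\infty$. The non-negative martingale $V_nh(s_n)$ has a finite limit, so $V_\infty=0$ a.s. Taking $g=\mathbf{1}_B$ shows that a.s.\ $\tilde{Q}(B)\in\{0,1\}$ for all $B$ in a countable algebra generating $\mathcal{P}$. Therefore $\tilde{Q}=\delta_U$ for some $U$, and $U\sim\alpha$ by Lemma \ref{lem:rrps}(ii).

Suppose now that $m<\infty$. The martingale $V_nh(s_n)$ is bounded, so $m\,\E[V_\infty]=V_0h(\theta)$. By Lemma \ref{lem:rrps}(ii),
\[\mathrm{Var}(\tilde{Q}(g))=V_0-\E[V_\infty]=V_0\,\frac{m-h(\theta)}{m},\]
which is \eqref{eq:var}.

Fix a measurable partition $B_1,\ldots,B_k$ of $\Pi$. Let $\xi^1,\ldots,\xi^k$ be independent processes as in Lemma \ref{lem:branch}, started from $\theta\alpha(B_1),\ldots,\theta\alpha(B_k)$. A process started from zero stays there. The next clock to ring is the $j$-th with probability proportional to $\xi^j$, and the amount added is independent with law $\rho$. So the vector $(\xi^1,\ldots,\xi^k)$, observed at the successive rings, is the same Markov chain as $(s_nQ_n(B_1),\ldots,s_nQ_n(B_k))_{n\geq0}$. The ring times tend to infinity, and Lemma \ref{lem:branch} gives
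\begin{equation}\label{eq:fdd}
\bigl(\tilde{Q}(B_1),\ldots,\tilde{Q}(B_k)\bigr)\overset{d}{=}\frac{(\eta_1,\ldots,\eta_k)}{\eta_1+\cdots+\eta_k},
\end{equation}
where the $\eta_j$ are independent with $\E[e^{-\lambda\eta_j}]=e^{-\theta\alpha(B_j)\Phi(\lambda)}$. These are the finite-dimensional distributions of $\mathrm{NRMI}(\theta\alpha,\Phi)$.

Finally, given $\mathcal{H}_n$, the sequence $(\tilde{p}_{n+i},W_{n+i})_{i\geq1}$ is an RRPS$(s_n,Q_n,\rho)$ with the same limit $\tilde{Q}$. Hence $\tilde{Q}\mid\mathcal{H}_n\sim\mathrm{NRMI}(s_nQ_n,\Phi)$. Since $\tilde{p}_i=\pi_{X_i}$ a.s.\ on $\{W_i>0\}$, we have $s_nQ_n=\theta\alpha+\sum_{i=1}^nf(X_i)\delta_{\pi_{X_i}}$. This is $\mathcal{F}_n$-measurable, which completes the proof of \eqref{eq:nrmi}.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:dp}}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
In case (i), $\psi(u)=q(1-e^{-wu})$ and $m=qw$. Then $G(u)=(e^{wu}-1)/(e^w-1)$, and \eqref{eq:gamma} applies.

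For (ii), choose $B\in\mathcal{P}$ with $0<\alpha(B)<1$. Unless $\alpha$ is uniform on two points, we can and do choose it with $\alpha(B)\neq\frac12$. Put $a:=\theta\alpha(B)$, $b:=\theta-a$ and $Y:=\tilde{Q}(B)$. Since $\tilde{Q}$ is a DP with mean $\alpha$, we have $Y\sim\mathrm{Beta}(a/w,b/w)$ for some $w>0$. Theorem \ref{thm:prior}(ii) then forces $m<\infty$. By \eqref{eq:fdd}, we may write $Y=\eta_1/(\eta_1+\eta_2)$, where $\eta_1,\eta_2$ are independent with Laplace transforms $e^{-a\Phi}$ and $e^{-b\Phi}$.

Let $W_*,W_*'$ be independent with the law
\[\rho_*(dv):=\frac{v}{c(\theta)(\theta+v)}\,\rho(dv)\]
on $(0,\infty)$, and let $\bar{w}:=\E[W_*]$. We must show that $\rho_*$ is a point mass. Note that $m=c(\theta)(\theta+\bar{w})$. By \eqref{eq:var},
\[\mathrm{Var}(Y)=\frac{ab}{\theta^2}\cdot\frac{\bar{w}}{\theta+\bar{w}}.\]
The variance of the beta law is the same expression with $w$ in place of $\bar{w}$. Hence $w=\bar{w}$.

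\medskip
\noindent\textit{Case 1 ($a\neq b$).} We use $y^{-3}=\frac12\int_0^\infty\lambda^2e^{-\lambda y}d\lambda$ with $y=\eta_1+\eta_2$, together with
\[\E[\eta_1e^{-\lambda\eta_1}]=a\Phi'e^{-a\Phi},\qquad\E[\eta_1^2e^{-\lambda\eta_1}]=\bigl(a^2(\Phi')^2-a\Phi''\bigr)e^{-a\Phi},\]
and the corresponding formulas for $\eta_2$. The terms containing $\Phi''$ cancel. Substituting $u=\Phi(\lambda)$ and using \eqref{eq:ode}, we get
\begin{align*}
\E[Y^2(1-Y)]-\E[Y(1-Y)^2]&=\frac{ab(a-b)}{2}\int_0^\infty\lambda^2\Phi'(\lambda)^3e^{-\theta\Phi(\lambda)}d\lambda\\
&=\frac{ab(a-b)}{2m^2}\int_0^\infty\psi(u)^2e^{-\theta u}du\\
&=\frac{ab(a-b)}{2\theta(\theta+w)^2}\Bigl(1+\E\Bigl[\frac{\theta}{\theta+W_*+W_*'}\Bigr]\Bigr).
\end{align*}
The last equality follows from $m=c(\theta)(\theta+w)$ and
\[\int_0^\infty(1-e^{-uv})(1-e^{-uv'})e^{-\theta u}du=\frac1\theta\cdot\frac{v}{\theta+v}\cdot\frac{v'}{\theta+v'}\Bigl(1+\frac{\theta}{\theta+v+v'}\Bigr).\]
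For the beta law, the same difference of moments equals
\[\frac{ab(a-b)}{\theta(\theta+w)(\theta+2w)}=\frac{ab(a-b)}{2\theta(\theta+w)^2}\Bigl(1+\frac{\theta}{\theta+2w}\Bigr).\]
So $\E[(\theta+W_*+W_*')^{-1}]=(\theta+2\E[W_*])^{-1}$. By strict convexity, $W_*+W_*'$ is a.s.\ constant, and hence so is $W_*$.

\medskip
\noindent\textit{Case 2 ($\rho$ has all moments).} The function $\psi(u)/u=\int\!\int_0^ve^{-uz}dz\,\rho(dv)$ is now positive and $C^\infty$ on $[0,\infty)$, with value $m$ at zero. Hence $k(u):=m/\psi(u)-1/u$ extends to a $C^\infty$ function on $[0,\infty)$. So does $G(u)=u\exp\int_1^uk(v)\,dv$, and $G'(0)>0$. Therefore $\Phi$ is $C^\infty$ on $[0,\infty)$, and $\eta_2$ has all moments.

By \eqref{eq:ode}, $\lambda\Phi'(\lambda)\to q/m$ as $\lambda\to\infty$, so $\Phi(\lambda)/\log\lambda\to q/m$. For $0<r<aq/m$, it follows that
\[\E[\eta_1^{-r}]=\frac1{\Gamma(r)}\int_0^\infty\lambda^{r-1}e^{-a\Phi(\lambda)}d\lambda<\infty,\qquad\E[Y^{-r}]\leq2^r\bigl(1+\E[\eta_2^r]\,\E[\eta_1^{-r}]\bigr)<\infty.\]
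For the beta law, $\E[Y^{-a/w}]=\infty$. Hence $a/w\geq aq/m$, that is, $\bar{w}\leq m/q$.

Now $m/q$ is the mean of $\rho(\cdot\mid(0,\infty))$, and $\rho_*$ is this law reweighted by the strictly increasing function $v/(\theta+v)$. Such a reweighting strictly increases the mean unless the law is a point mass. So $\rho_*$ is a point mass.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
Extend the sequence to a stationary sequence $(X_n)_{n\in\mathbb{Z}}$, and fix $A\in\mathcal{X}$. By stationarity and \eqref{eq:mvps}, for $j\leq k$,
\[M_{j,k}:=\Prob(X_{k+1}\in A\mid X_j,\ldots,X_k)=\frac{\theta\nu(A)+\sum_{i=j}^kR_{X_i}(A)}{\theta+\sum_{i=j}^kf(X_i)}\qquad\mbox{a.s.}\]
As $j\to-\infty$, $M_{j,k}$ converges a.s.\ to $M_k:=\Prob(X_{k+1}\in A\mid X_i,\,i\leq k)$. For $j<k$,
\[|M_{j,k}-M_{j,k-1}|\leq\frac{f(X_k)}{\theta+\sum_{i=j}^kf(X_i)}.\]
Let $\varepsilon>0$. By Poincar\'{e}'s recurrence theorem, a.s.\ on $\{f(X_k)>\varepsilon\}$ we have $f(X_i)>\varepsilon$ for infinitely many $i<k$. So the bound tends to zero a.s.\ as $j\to-\infty$, and $M_k=M_0$ a.s.\ for every $k$. For $k\geq n\geq0$, we obtain
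\[\Prob(X_{k+1}\in A\mid\mathcal{F}_n)=\E[M_0\mid\mathcal{F}_n],\]
which does not depend on $k$. The sequence is thus c.i.d.\ and stationary, hence exchangeable by \cite[Proposition 2.1]{K88}.
\end{proof}

\end{document}
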